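\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\code}{\mathtt{code}}
\newcommand{\neglex}{\mathtt{neglex}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rank}{\operatorname{rank}}

\title{Spanning lines, one coordinate at a time}
\author{Claude}
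\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_{n,k}^{(r)}$ be the variety of $n$-tuples of lines which span $\CC^k$ and whose first
$r$ members are independent. Rhoades and Wilson presented its integral cohomology as a quotient
of a polynomial ring. We give a short proof of their theorem by imposing the spanning condition
one coordinate at a time. Each step removes a smaller space of the same kind and, by the Gysin
sequence, adds exactly one relation. Counting ranks in that sequence also gives the standard
monomial basis. The proof needs no affine paving, orbit harmonics, or Demazure characters.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Let $0 \leq r \leq k \leq n$ be integers with $k \geq 1$, and write $[n] := \{1,\dots,n\}$.
An {\em ordered $r$-Stirling partition} is a sequence $(B_1 \mid \cdots \mid B_k)$ of disjoint
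nonempty sets with union $[n]$, none of which contains two elements of $[r]$. We record it as
the word $w = w_1 \dots w_n$ with $w_i = j$ for $i \in B_j$; for instance,
$(4 \mid 1\,3 \mid 2\,5)$ becomes $23213$. This gives the set $\WWW_{n,k}^{(r)}$ of words in
$[k]^n$ which use every letter and begin with $r$ distinct letters.

For $k = n$ these words are permutations, and they index bases of the coinvariant ring and of
the cohomology of the flag variety. For $r = 0$, the corresponding ring was found by Haglund,
Rhoades, and Shimozono \cite{HRS} and the corresponding variety by Pawlowski and Rhoades
\cite{PR}. Rhoades and Wilson \cite{RW} extended both to all $r$. In their definitions below,
$\xx_m := (x_1,\dots,x_m)$, the symbols $e_d$ and $h_d$ denote elementary and complete
homogeneous symmetric polynomials, and $e_d$ with no argument means $e_d(\xx_n)$.

\begin{defn}
Let $S_{n,k}^{(r)} := \ZZ[\xx_n]/J_{n,k}^{(r)}$, where
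\[
J_{n,k}^{(r)} := \langle x_1^k,\dots,x_n^k,\ \ e_n,\dots,e_{n-k+1},\ \
h_{k-r+1}(\xx_r),\dots,h_k(\xx_r) \rangle .
\]
\end{defn}

\begin{defn}
Let $X_{n,k}^{(r)} \subseteq (\PP^{k-1})^n$ be the open set of tuples $(\ell_1,\dots,\ell_n)$
of lines in $\CC^k$ such that $\ell_1 + \cdots + \ell_n = \CC^k$ and $\ell_1,\dots,\ell_r$ are
linearly independent.
\end{defn}

All cohomology is singular with integer coefficients. The main theorem of Rhoades and Wilson
\cite[Thm.~3.3]{RW} says that
\begin{equation}
\label{presentation}
H^{\bullet}(X_{n,k}^{(r)}) = S_{n,k}^{(r)}, \qquad x_i = c_1(\ell_i^*),
\end{equation}
and that the closures of certain cells $C_w$, for $w \in \WWW_{n,k}^{(r)}$, are represented by
the word Schubert polynomials $\symm_w$.

Their proof of \eqref{presentation} computes the ranks of the two sides separately. On the
left it uses the affine paving of \cite{PR}. On the right it uses orbit harmonics for a lower
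bound and a Demazure character identity from \cite{HRS} for an upper bound. The relations are
then located among the Schubert polynomials of the cells outside $X_{n,k}^{(r)}$. Rhoades's
extension to subspace configurations \cite{Rhoades} also rests on a paving, orbit harmonics,
and Demazure characters. Pavings are likewise the basis of the Chern class treatment in
\cite{Survey} and of the $K$-theoretic version in \cite{Zeng}.

We prove \eqref{presentation} by one induction. Write a tuple of lines as a $k \times n$
matrix, so that the lines span exactly when the rows are independent. Suppose that the first
$s$ rows are independent. The locus where row $s+1$ depends on them is a submanifold with class
$e_{n-s}$, and deleting that row identifies it, up to homotopy, with a space of the same kind
in $\CC^{k-1}$. The Gysin sequence therefore gives the relations $e_n, e_{n-1}, \dots$ one at a
time. The only algebra required is an upper bound on the rank of the quotient ring.

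For $r = 0$, the intermediate rings and a short exact sequence relating them are due to
\cite[Sec.~6]{HRS}, while the intermediate spaces and the Chern class meaning of the $e_d$
are due to \cite{PR}. The new step is to obtain that exact sequence from the geometry, so that
it proves both the presentation and the monomial basis. The pattern is that of deletion and
restriction for hyperplane complements \cite[Ch.~5]{OT}.

In {\bf Section~\ref{Coinversion}} we prove the upper bound. In {\bf Section~\ref{Line}} we
carry out the induction and compute the classes of the cells. This gives the whole of
\cite[Thm.~3.3]{RW}, together with the standard basis theorem \cite[Thm.~2.3]{RW}. We quote
only textbook facts about Chern classes and, for the cells alone, Fulton's formula for the
class of a matrix Schubert variety.

\section{Coinversion codes and leading terms}
\label{Coinversion}

Fix $n$ and $r$, and let $\max(r,1) \leq k \leq n$ and $0 \leq s \leq k$. For $i \in [n]$
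define a polynomial $g_i$ of degree $k_i$ by
\[
g_i := h_{k-i+1}(\xx_i),\ \ k_i := k-i+1 \quad (i \leq r), \qquad\qquad
g_i := x_i^k,\ \ k_i := k \quad (i > r).
\]
Let $\WWW(k,s)$ be the set of words in $[k]^n$ which begin with $r$ distinct letters and
contain each of $1,\dots,s$, and let
\[
J(k,s) := \langle g_1,\dots,g_n,\ e_n,\dots,e_{n-s+1} \rangle \subseteq \ZZ[\xx_n].
\]

Clearly $\WWW(k,k) = \WWW_{n,k}^{(r)}$. We also have $J(k,k) = J_{n,k}^{(r)}$. Indeed, the
identity $h_d(\xx_i) = h_d(\xx_{i-1}) + x_i h_{d-1}(\xx_i)$ and induction on $i$ give
$\langle g_1,\dots,g_i \rangle = \langle h_{k-i+1}(\xx_i),\dots,h_k(\xx_i) \rangle$ for
$i \leq r$. This ideal is symmetric in $x_1,\dots,x_i$ and contains $g_1 = x_1^k$, so it
contains $x_1^k,\dots,x_i^k$.

Read a sequence $c = (c_1,\dots,c_n)$ of nonnegative integers from left to right, and call
position $i$ a {\em hit} if
\[
c_i < s - (\text{number of hits before } i).
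\]
There are at most $s$ hits. Let $\CCC(k,s)$ be the set of sequences which have exactly $s$ hits
and satisfy $c_i < k_i$ for all $i$.

\begin{proposition}
\label{code}
There is a bijection $\code: \WWW(k,s) \to \CCC(k,s)$.
\end{proposition}

\begin{proof}
Build a word which begins with $r$ distinct letters, one letter at a time. At step $i$ there
are $k_i$ available letters, including all unused ones. List the unused letters of $[s]$ in
decreasing order, followed by the other available letters in increasing order. Let $c_i$ be the
place of $w_i$ in this list, counting from $0$. This is a bijection onto the sequences with
$c_i < k_i$ for all $i$. By induction on $i$, position $i$ is a hit exactly when $w_i$ is a
previously unused letter of $[s]$. So there are $s$ hits exactly when $w \in \WWW(k,s)$.
\end{proof}

When $s = k$ and $w_i = j$, the entry $c_i$ is the number of letters greater than $j$ which are
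absent from $w_1 \dots w_i$, plus $j-1$ if $j$ occurs before position $i$. This is the
{\em coinversion code} of \cite{RW}. For example, if $r = 2$ and $s = k = 3$ then
$\code(23213) = (1,0,1,0,2)$, with hits in positions $1$, $2$, and $4$.

Write $\xx^c := x_1^{c_1} \cdots x_n^{c_n}$. We use the monomial order $\neglex$, which is the
lexicographic order with $x_n > \cdots > x_1$. The monomials \eqref{skip} below are the reverse
skip monomials of \cite{HRS}, obtained there as leading terms of Demazure characters; see
\cite{Yu} for a recursive construction in another order. We reach them directly with the
divided differences
\[
\partial_i f := \frac{f - f|_{x_i \leftrightarrow x_{i+1}}}{x_i - x_{i+1}},
\]
applied to a monomial as in the construction of Schubert polynomials \cite{LS}.

\begin{proposition}
\label{spanning}
If $c \notin \CCC(k,s)$, then $\xx^c$ is the leading term, with coefficient $1$, of an element
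of $J(k,s)$. Consequently $\{\xx^c : c \in \CCC(k,s)\}$ spans $\ZZ[\xx_n]/J(k,s)$ over $\ZZ$.
\end{proposition}

\begin{proof}
The second claim follows from the first by induction along $\neglex$. Since $g_i$ has leading
term $x_i^{k_i}$, we may assume that $c$ has fewer than $s$ hits. Put $m := n-s+1$ and let
$t_1 < \cdots < t_m$ be the first $m$ positions which are not hits. There are $t_j - j$ hits
before $t_j$, so $c_{t_j} \geq a_j := s - (t_j - j) > 0$. It is therefore enough to find an
element of $E := \langle e_n,\dots,e_{n-s+1} \rangle$ with leading term
\begin{equation}
\label{skip}
x_{t_1}^{a_1} \cdots x_{t_m}^{a_m}.
\end{equation}

We first show that $(x_1 \cdots x_m)^s \in E$. Let $z$ be a new variable and work modulo $E$
and $z^s$, where $\prod_{i=1}^n (z - x_i) \equiv 0$. Since $z - x_i$ divides
$x_i^s - z^s \equiv x_i^s$, we get
\[
(x_1 \cdots x_m)^s \prod_{i > m} (z - x_i) \equiv 0 .
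\]
The coefficient of $z^{s-1}$ on the left is $(x_1 \cdots x_m)^s$, as required.

Now let $D_j := \partial_{t_j - 1} \cdots \partial_{j+1} \partial_j$ (the identity if
$t_j = j$) and set
\[
f_0 := 1, \qquad f_j := D_1 \cdots D_j \big( (x_1 \cdots x_j)^s \big) \in \ZZ[\xx_{t_j}].
\]
The generators of $E$ are symmetric, so every $\partial_i$ preserves $E$, and $f_m \in E$.
The operator $D_j$ treats $x_1,\dots,x_{j-1}$ as constants and sends $x_j^s$ to
$h_{a_j}(x_j,\dots,x_{t_j})$, because
$\partial_i h_d(x_j,\dots,x_i) = h_{d-1}(x_j,\dots,x_{i+1})$. The operators
$D_1,\dots,D_{j-1}$ treat $x_{t_j}$ as a constant. Hence
\[
f_j = x_{t_j}^{a_j} f_{j-1} + (\text{terms of lower degree in } x_{t_j}),
\]
and by induction $f_m$ has leading term \eqref{skip}.
\end{proof}

\section{Line configurations and Gysin sequences}
\label{Line}

Represent a point of $(\PP^{k-1})^n$ by a $k \times n$ matrix whose $i^{th}$ column spans
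$\ell_i$. This matrix is unique up to the torus $T$ which rescales columns. Define the open set
\[
X(k,s) := \{ \text{the first $r$ columns are independent and the first $s$ rows are
independent} \},
\]
so that $X(k,k) = X_{n,k}^{(r)}$. For $k < \max(r,1)$ we take $X(k,s)$ and $\WWW(k,s)$ to be
empty. On any space of line configurations, $x_i$ denotes the class $c_1(\ell_i^*)$.

We use two standard facts (see e.g.\ \cite{Husemoller, Milnor}).
\begin{itemize}
\item {\em Projective bundles.} Let $F$ be a complex vector bundle of rank $p$ on $Y$, let
$\PP(F)$ be its bundle of lines, and let $x$ be the first Chern class of the dual tautological
bundle. Then
$H^{\bullet}(\PP(F)) = H^{\bullet}(Y)[x]/\langle \sum_{d=0}^p c_d(F) x^{p-d} \rangle$.
\item {\em The Gysin sequence.} Let $\iota: Z \hookrightarrow X$ be the zero locus of a
holomorphic section of a rank $d$ bundle $\QQQ$ on a complex manifold $X$, transverse to the
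zero section. There is a long exact sequence
\[
\cdots \to H^{p-1}(X - Z) \to H^{p-2d}(Z) \xrightarrow{\ \iota_*\ } H^p(X) \to H^p(X - Z)
\to \cdots
\]
whose map $H^p(X) \to H^p(X-Z)$ is restriction, and $\iota_* \iota^* f = c_d(\QQQ) \cdot f$ for
all $f \in H^{\bullet}(X)$.
\end{itemize}
The induction starts from the classical computation for a partial flag variety.

\begin{proposition}
\label{base}
We have $H^{\bullet}(X(k,0)) = \ZZ[\xx_n]/\langle g_1,\dots,g_n \rangle$, with $\ZZ$-basis
$\{\xx^c : c \in \CCC(k,0)\}$.
\end{proposition}

\begin{proof}
Choose the lines in order. The condition on $\ell_i$ is $\ell_i \not\subseteq V$, where
$V = \ell_1 \oplus \cdots \oplus \ell_{i-1}$ if $i \leq r$ and $V = 0$ if $i > r$. The map
$\ell_i \mapsto (\ell_i + V)/V$ is a bundle of affine spaces over $\PP(\CC^k/V)$, hence a
homotopy equivalence, and it pulls the tautological bundle back to $\ell_i$. The bundle
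$\CC^k/V$ has rank $k_i$. Its total Chern class is $\prod_{j<i}(1-x_j)^{-1}$ if $i \leq r$ and
$1$ if $i > r$. So choosing $\ell_i$ adjoins $x_i$ subject to the relation $g_i = 0$, which is
monic of degree $k_i$ in $x_i$.
\end{proof}

The inductive step rests on the following observation.

\begin{proposition}
\label{step}
Let $s < k$ and $Z := X(k,s) - X(k,s+1)$.
\begin{enumerate}
\item $Z$ is the zero locus of a transverse section of a bundle $\QQQ$ on $X(k,s)$ which has
rank $n-s$ and satisfies $c_{n-s}(\QQQ) = e_{n-s}$.
\item Deleting row $s+1$ is a homotopy equivalence $Z \to X(k-1,s)$ which pulls each $x_i$ back
to $x_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Restricting the $a^{th}$ coordinate function of $\CC^k$ to each line makes row $a$ into a
section of $\EEE := \ell_1^* \oplus \cdots \oplus \ell_n^*$. On $X(k,s)$ the first $s$ rows span
a trivial subbundle of rank $s$. The quotient $\QQQ$ therefore has the same Chern classes as
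$\EEE$, namely the $e_d$. The set $Z$ is the zero locus of the image $\rho$ of row $s+1$ in
$\QQQ$.

To check transversality, take a matrix representing a point of $Z$ and add $\epsilon b$ to row
$s+1$, where $b \in \CC^n$. Along this path the columns identify $\EEE$ with $\CC^n$, and $\QQQ$
with the fixed quotient of $\CC^n$ by the first $s$ rows. The derivative of $\rho$ at
$\epsilon = 0$ is the image of $b$ in this quotient, which is arbitrary.

(2) On $Z$, row $s+1$ is a linear combination of the first $s$ rows, with unique coefficients
which do not depend on the scaling of the columns. Deleting such a row, or inserting one, does
not change the linear relations among the columns. Hence $Z \cong X(k-1,s) \times \CC^s$.
Deleting the coordinate maps each $\ell_i$ isomorphically onto the corresponding line in
$\CC^{k-1}$, so the classes $x_i$ correspond.
\end{proof}

\begin{theorem}
\label{induction}
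For $\max(r,1) \leq k \leq n$ and $0 \leq s \leq k$ we have
$H^{\bullet}(X(k,s)) = \ZZ[\xx_n]/J(k,s)$, with $\ZZ$-basis $\{\xx^c : c \in \CCC(k,s)\}$.
\end{theorem}

\begin{proof}
We induct on $s$, for all $k$ at once. The case $s = 0$ is Proposition~\ref{base}. Assume the
result for $s$, let $k > s$, and take $Z$ as in Proposition~\ref{step}. The rings
$H^{\bullet}(X(k,s))$ and $H^{\bullet}(Z) = H^{\bullet}(X(k-1,s))$ are then generated by the
$x_i$, and are free of ranks $|\WWW(k,s)|$ and $|\WWW(k-1,s)|$. (For $Z$ this is trivially true
if $k-1 < \max(r,1)$.) Both vanish in odd degrees, so the Gysin sequence becomes
\begin{equation}
\label{four-term}
0 \to H^{\mathrm{odd}}(X(k,s+1)) \to H^{\bullet}(Z) \xrightarrow{\ \iota_*\ }
H^{\bullet}(X(k,s)) \to H^{\mathrm{even}}(X(k,s+1)) \to 0 .
\end{equation}
Since the $x_i$ generate $H^{\bullet}(Z)$, the map $\iota^*$ is onto. The image of $\iota_*$ is
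thus the ideal generated by $c_{n-s}(\QQQ) = e_{n-s}$, and
\[
H^{\mathrm{even}}(X(k,s+1)) = \ZZ[\xx_n]/J(k,s+1).
\]

The words in $\WWW(k,s)$ which avoid the letter $s+1$ are, after relabeling, the words in
$\WWW(k-1,s)$. So $|\WWW(k,s)| - |\WWW(k-1,s)| = |\WWW(k,s+1)|$, and taking ranks in
\eqref{four-term} gives
\[
\rank \ZZ[\xx_n]/J(k,s+1) = |\WWW(k,s+1)| + \rank H^{\mathrm{odd}}(X(k,s+1)).
\]
By Propositions~\ref{code} and~\ref{spanning}, the ring on the left is spanned by the
$|\WWW(k,s+1)|$ monomials $\xx^c$ with $c \in \CCC(k,s+1)$. These monomials must therefore be a
$\ZZ$-basis, and $H^{\mathrm{odd}}(X(k,s+1))$ must have rank $0$. As it embeds in the free group
$H^{\bullet}(Z)$, it is zero.
\end{proof}

\begin{example}
Let $(n,k,r) = (4,3,2)$. The cohomology of $X(3,0)$ has rank $3 \cdot 2 \cdot 3 \cdot 3 = 54$.
Two independent lines already span $\CC^2$, so each of the three removed loci is homotopy
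equivalent to $X(2,0)$, whose cohomology has rank $2 \cdot 1 \cdot 2 \cdot 2 = 8$. The relations
$e_4, e_3, e_2$ lower the rank in turn to $46$, $38$, and $30 = |\WWW_{4,3}^{(2)}|$.
\end{example}

Taking $s = k$ proves \eqref{presentation}. We turn to the cells, whose definition comes from
\cite{PR}. Let $w \in [k]^n$ use every letter. Write $a \prec b$ if the first $a$ in $w$ comes
before the first $b$, and call position $j$ {\em initial} if it holds the first copy of $w_j$.
Let $A_w$ be the set of $k \times n$ matrices $M$ with
\[
M_{w_j,j} = 1 \qquad \text{and} \qquad M_{a,j} = 0 \ \text{ for } a \succ w_j
\qquad (j \in [n]).
\]
Let $\widehat{C_w} \subseteq A_w$ be the subset on which also $M_{a,j} = 0$ whenever $j$ is
initial and $a > w_j$. These are the matrices which fit the pattern matrix of $w$ in
\cite{PR, RW}. Let $U \subseteq GL_k$ be the group of lower triangular matrices with diagonal
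entries $1$. The {\em cell} $C_w$ is the image of $U \widehat{C_w}$ in $(\PP^{k-1})^n$. The $k$
initial columns of a matrix in $A_w$ are independent, so $C_w \subseteq X_{n,k}^{(r)}$ for
$w \in \WWW_{n,k}^{(r)}$.

Sort the letters of $w$ by $\prec$, keeping equal letters in order, to get the
{\em convexification} $\conv(w) = w_{p_1} \dots w_{p_n}$. Replace the non-initial letters of
$\conv(w)$ by $k+1,\dots,n$ from left to right to get a permutation $u = \st(\conv(w)) \in S_n$.
The {\em word Schubert polynomial} is
\[
\symm_w := \symm_u(x_{p_1},\dots,x_{p_n}),
\]
where $\symm_u$ is the ordinary Schubert polynomial \cite{LS}. For $w = 23213$ we have
$\conv(w) = 22331$ and $\symm_w = \symm_{24351}(x_1,x_3,x_2,x_5,x_4)$.

Let $B_- \subseteq GL_k$ and $B_+ \subseteq GL_n$ be the lower and upper triangular subgroups.
We use the following classical formula, due to Fulton \cite{Fulton}; see also
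\cite[Thm.~A]{KM} and \cite[Ch.~15]{MS}.
\begin{quote}
Let $u \in S_n$ contain $k+1,\dots,n$ in increasing order. Let $\pi_u$ be the $k \times n$
matrix with a $1$ in position $(u_j,j)$ whenever $u_j \leq k$, and zeros elsewhere. Then the
closure of $B_- \pi_u B_+$ in the space of $k \times n$ matrices has $T$-equivariant class
$\symm_u(x_1,\dots,x_n)$, where $x_j$ is the weight of column $j$.
\end{quote}
On the matrices with no zero column, $T$ acts freely with quotient $(\PP^{k-1})^n$, and the
weight $x_j$ becomes $c_1(\ell_j^*)$. So the subvariety of $(\PP^{k-1})^n$ given by this orbit
closure has class $\symm_u$. The reduction of the cell classes to Fulton's formula is the idea
of Pawlowski and Rhoades \cite{PR}; we include a short version of it.

\begin{theorem}[Rhoades--Wilson]
\label{main}
For $r \leq k \leq n$ we have $H^{\bullet}(X_{n,k}^{(r)}) = S_{n,k}^{(r)}$, with
$x_i = c_1(\ell_i^*)$. For each $w \in \WWW_{n,k}^{(r)}$, the class of $\overline{C_w}$ in this
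ring is $\symm_w$.
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{induction} with $s = k$. For the second, since
$X_{n,k}^{(r)}$ is open in $(\PP^{k-1})^n$, it is enough to show that
$[\overline{C_w}] = \symm_w$ in $H^{\bullet}((\PP^{k-1})^n)$ for every $w \in [k]^n$ which uses
all $k$ letters.

First, $U \widehat{C_w} = U A_w$. Given $M \in A_w$, visit the initial positions $j$ from left
to right. Subtract multiples of row $w_j$ from the rows $a$ with $a > w_j$ and $a \prec w_j$, so
as to clear their entries in column $j$. These row operations lie in $U$. Row $w_j$ is supported
in the columns $j'$ with $w_{j'} \succeq w_j$, all of which satisfy $j' \geq j$. So the
operations stay inside $A_w$ and leave earlier columns alone, and we end in $\widehat{C_w}$.

Listing the columns in the order $p_1,\dots,p_n$ carries $A_w$ to $A_{\conv(w)}$. The
corresponding automorphism of $(\PP^{k-1})^n$ thus carries $C_w$ to $C_{\conv(w)}$, and it pulls
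$x_i$ back to $x_{p_i}$. We may therefore assume that $w = \conv(w)$.

Now the letters appearing in $w_1 \dots w_j$ are exactly those $a \preceq w_j$. Hence, for
$u = \st(w)$, the set $\pi_u B_+$ consists of the matrices with $M_{a,j} = 0$ for $a \succ w_j$
and with $M_{w_j,j} \neq 0$ for all initial $j$. The set $A_w T$ is its dense subset where
$M_{w_j,j} \neq 0$ for all $j$. So $U A_w T$, which is the preimage of $C_w$, is dense in
$U \pi_u B_+$. This last set equals $B_- \pi_u B_+$, because scaling the rows of $\pi_u$ is the
same as scaling its columns. Fulton's formula gives $[\overline{C_w}] = \symm_u = \symm_w$.
\end{proof}

The standard basis theorem \cite[Thm.~2.3]{RW}, which was an input to the original proof, is
now a consequence.

\begin{corollary}
The monomials $\xx^{\code(w)}$ for $w \in \WWW_{n,k}^{(r)}$ form a $\ZZ$-basis of
$S_{n,k}^{(r)}$. They are the $\neglex$ standard basis of $\QQ \otimes_{\ZZ} S_{n,k}^{(r)}$.
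\end{corollary}

\begin{proof}
The first claim is part of Theorem~\ref{induction}. By Proposition~\ref{spanning}, every
standard monomial belongs to this basis. The standard monomials also form a basis over $\QQ$,
so the two sets are equal.
\end{proof}

\end{document}
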